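\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb{F}}

\title{The feasible region of the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $3$-graph $H$, let $\partial H$ be the set of pairs covered by its edges. Liu and Mubayi asked for the feasible region of the Fano plane, that is, for the possible limiting densities of $\partial H$ and $H$ when $H$ is Fano-free.

We solve this problem. We show that every Fano-free $3$-graph satisfies $|H|\le(|\partial H|/2)^{3/2}$, so the upper boundary of the region is $y=\frac34x^{3/2}$. The proof uses symmetrization and a weighted form of the link multigraph method of de Caen and F\"uredi.

We also prove a stability theorem, and we find the exact maximum of $|H|$ for every sufficiently large bound on $|\partial H|$.
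\end{abstract}

\section{Introduction}

A \emph{$3$-graph} $H$ is a family of triples, called edges, on a finite set $V(H)$. Its \emph{shadow} $\partial H$ is the graph formed by the pairs that lie in an edge. The \emph{link} of a vertex $v$ is the graph $\{ab: vab\in H\}$, and its size is the \emph{degree} $d_H(v)$. We call $H$ \emph{bipartite} if $V(H)$ splits into two classes so that every edge meets both. The balanced complete bipartite $3$-graph on $n$ vertices is denoted by $B_n$. It has $\frac{n-2}{2}\lfloor n^2/4\rfloor$ edges.

The \emph{Fano plane} $\F$ is the $3$-graph on seven vertices in which every pair lies in exactly one edge. It is not bipartite, and S\'os conjectured that $B_n$ is the largest $\F$-free $3$-graph on $n$ vertices. De Caen and F\"uredi~\cite{dCF} proved that the Tur\'an density of $\F$ is $3/4$. The conjecture was confirmed for large $n$ by F\"uredi and Simonovits~\cite{FS} and by Keevash and Sudakov~\cite{KS}, and for all $n\ge7$ by Bellmann and Reiher~\cite{BR}. We will need the following structural result.

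\begin{theorem}[F\"uredi, Simonovits~\cite{FS}]\label{thm:FS}
There are $\gamma>0$ and $n_0$ such that every $\F$-free $3$-graph on $n\ge n_0$ vertices with minimum degree greater than $(\frac34-\gamma)\binom n2$ is bipartite.
\end{theorem}

The Kruskal--Katona theorem~\cite{Katona,Kruskal} bounds $|H|$ in terms of $|\partial H|$ rather than $|V(H)|$. Liu and Mubayi~\cite{LM} introduced a common generalization of this theorem and the Tur\'an problem. The \emph{feasible region} $\Omega(\mathcal F)$ of a family $\mathcal F$ is the set of limits of
\[
\left(\frac{|\partial H|}{\binom{|V(H)|}{2}},\ \frac{|H|}{\binom{|V(H)|}{3}}\right)
\]
along sequences of $\mathcal F$-free $3$-graphs $H$ whose orders tend to infinity. Its upper boundary can be discontinuous~\cite{LM}, and for cancellative $3$-graphs it has infinitely many local maxima~\cite{Liu}. The following is Problem~6.8 in the arXiv version of~\cite{LM}.

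\begin{problem}[Liu, Mubayi~\cite{LM}]\label{prob}
Determine the feasible region of the Fano plane.
\end{problem}

The results above give $y\le\min\{x^{3/2},3/4\}$ for $(x,y)\in\Omega(\F)$, and we know of no better published bound. One difficulty is that a sparser $3$-graph can make up for its missing edges by covering fewer pairs. For example, replace each vertex of the complete $3$-graph $K_6^3$ by $k$ copies. This blow-up is $\F$-free and has edge density only about $5/9$. Yet its $20k^3$ edges cover just $15k^2$ pairs, which is within three percent of the bound in our main theorem.

\begin{theorem}\label{thm:main}
Every $\F$-free $3$-graph $H$ satisfies $|H|\le(|\partial H|/2)^{3/2}$. Consequently,
\[
\Omega(\F)=\left\{(x,y): 0\le x\le1,\ 0\le y\le\tfrac34x^{3/2}\right\}.
\]
\end{theorem}

This solves Problem~\ref{prob}, and the case $x=1$ is the theorem of de Caen and F\"uredi. We derive Theorem~\ref{thm:main} from a statement about weighted $3$-graphs. A \emph{weighting} of $H$ assigns positive numbers $w_v$ with sum $1$ to its vertices. For a weighting we write
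\[
w(A)=\sum_{v\in A}w_v,\qquad q=\sum_v w_v^2,\qquad D(v)=2\sum_{\{a,b\}:\,vab\in H}w_aw_b .
\]

\begin{theorem}\label{thm:weighted}
Let $w$ be a weighting of an $\F$-free $3$-graph with at least two vertices. If $D(v)\ge\rho(1-w_v)$ for every vertex $v$, then
\[
\rho\le\left(\frac34-\frac{q^2}{1000}\right)\sqrt{1-q}.
\]
\end{theorem}

The term $q^2/1000$ is not needed for Theorem~\ref{thm:main}. It lets us show that nearly extremal $3$-graphs are close to bipartite ones with almost complete shadow, with a linear error term.

\begin{theorem}\label{thm:stab}
There is a constant $C$ with the following property. Let $H$ be a non-empty $\F$-free $3$-graph, let $\nu=\sqrt{2|\partial H|}$, and suppose that $|H|\ge(1-\delta)\nu^3/8$ for some $\delta\ge1/\nu$. Then there is a set $W\subseteq V(H)$ with $\big||W|-\nu\big|\le C\delta\nu$ such that $H[W]$ is bipartite, and $W$ contains all but $C\delta\nu^2$ pairs of $\partial H$ and all but $C\delta\nu^3$ edges of $H$.
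\end{theorem}

Our last result is an exact Kruskal--Katona theorem for $\F$-free $3$-graphs. For $m=\binom n2+t$ with $0\le t<n$, put
\begin{equation}\label{eq:Phi}
\Phi(m)=|B_n|+\sum_{i=0}^{t-1}\min\{i,\lceil n/2\rceil\}.
\end{equation}
The following bipartite $3$-graph has $\Phi(m)$ edges and covers at most $m$ pairs. Take $B_n$ with classes $A$ and $B$, where $|B|=\lceil n/2\rceil$. Choose $t$ vertices, as many as possible from $B$. Add a new vertex whose link consists of all pairs of chosen vertices that are not contained in $A$.

\begin{theorem}\label{thm:exact}
For all sufficiently large $m$, the maximum number of edges in an $\F$-free $3$-graph $H$ with $|\partial H|\le m$ is $\Phi(m)$.
\end{theorem}

In particular, for large $n$ the bound $|H|\le|B_n|$ conjectured by S\'os stays true if the assumption $|V(H)|=n$ is relaxed to $|\partial H|\le\binom n2$.

{\bf Remark.} Theorem~\ref{thm:exact} fails for some small $m$. The blow-up of $K_6^3$ with $k=6$ covers $540$ pairs and has $4320$ edges, while $\Phi(540)=4282$. We do not know the least valid threshold.

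\medskip
Our proofs build on several known ideas. The use of the links of a tetrahedron is due to de Caen and F\"uredi~\cite{dCF}, and unweighted bounds for the resulting multigraphs appear in~\cite{BR,FK,FS}. Here the weights are arbitrary and all terms of first order in them matter, so we keep a vertex of the tetrahedron in the multigraph and choose the tetrahedron to be heavy. The symmetrization is of the type used by Zykov~\cite{Zykov}, Motzkin and Straus~\cite{MS}, and S\'os and Straus~\cite{SS}. Symmetrizing a linear combination that includes clique counts goes back to Bollob\'as~\cite{Bol} and to Schelp and Thomason~\cite{ST}. Balogh, Lidick\'y and Luo~\cite{BLL} combine such inequalities with sharp clique density bounds to study induced profiles, and our Lemma~\ref{lem:triangles} is an inequality of the same kind.

Section~\ref{sec:weighted} contains the proof of Theorem~\ref{thm:weighted}. Theorems~\ref{thm:main}, \ref{thm:stab} and~\ref{thm:exact} are proved in Sections~\ref{sec:main}, \ref{sec:stab} and~\ref{sec:exact}. Theorem~\ref{thm:FS} is used only in the last two.

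\section{Proof of Theorem~\ref{thm:weighted}}\label{sec:weighted}

Let $H$ be the given $3$-graph. Let $v_1$ be a vertex of maximum weight $h$, so $q\le h\le\sqrt q<1$. We have
\begin{equation}\label{eq:apriori}
\rho(1-h)\le D(v_1)\le(1-h)^2-(q-h^2),
\end{equation}
which gives $\rho\le\frac{1-q}{1-h}-2h$. This bound is convex in $h$, so $\rho\le\max\{1-2q,\,1-\sqrt q\}$. Both $(1-2q)/\sqrt{1-q}$ and $(1-\sqrt q)/\sqrt{1-q}$ decrease with $q$. At $q=5/32$ the larger one equals $\sqrt{121/216}<0.749$. This proves the theorem for $q\ge5/32$.

Now let $q<5/32$ and suppose that the conclusion fails. In this range $\sqrt{1-q}\ge1-q/2-q^2/7$, so $\rho>\frac34-\frac38q-\frac18q^2$. The hypothesis remains true when $\rho$ is decreased, so we may assume that
\begin{equation}\label{eq:rho}
\rho=\frac34-\frac38q-\frac18q^2 .
\end{equation}
In particular $\rho\ge\frac34-\frac25q>\frac{11}{16}$, and \eqref{eq:apriori} gives $h\le1-\rho<\frac5{16}$.

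A \emph{tetrahedron} is a set of four vertices spanning four edges. We will find a heavy tetrahedron and show that the sum of $D(v)$ over its vertices is too small.

\subsection{A heavy tetrahedron}

\begin{lemma}\label{lem:heavy}
Under the assumptions above, $H$ has a tetrahedron $S$ with $w(S)\ge2q$.
\end{lemma}

\begin{proof}
Give an ordered triple $(a,b,c)$ the weight $w_aw_bw_c$. Let $L$ be the link of $v_1$, let $e=D(v_1)$, and let $r_a$ be the weight of the neighborhood of $a$ in $L$. We count triangles as in Goodman's bound~\cite{Goodman}. By the Cauchy--Schwarz inequality, the ordered triangles of $L$ have total weight at least
\[
\sum_{(a,b):\,ab\in L}w_aw_b\big(r_a+r_b-(1-h)\big)\ge\frac{2e^2}{1-h}-(1-h)e\ge2\rho^2(1-h)-\rho(1-h)^2 .
\]
The last step holds because the middle expression increases for $e\ge(1-h)^2/4$, and $e\ge\rho(1-h)$.

The ordered edges of $H$ have weight $\sum_vw_vD(v)\ge\rho(1-q)$. All ordered triples of distinct vertices have weight $1-3q+2\sum_vw_v^3\le1-3q+2hq$. Let $\kappa$ be the weight of the ordered triples that are both triangles of $L$ and edges of $H$. Using $2\rho^2\ge\frac98-\frac65q$, $\rho\ge\frac23$ and $2h-h^2-q\ge0$, we obtain
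\begin{align*}
\kappa&\ge2\rho^2(1-h)+\rho(2h-h^2-q)-1+3q-2hq\\
&\ge\frac18+q\left(\frac{17}{15}-\frac45h\right)+h\left(\frac5{24}-\frac23h\right)>\frac18 .
\end{align*}

Let $B=\{v:w_v<2q-h\}$. The numbers $h-w_v$ are non-negative and have weighted mean $h-q$, and on $B$ they exceed twice this mean. Hence $w(B)\le1/2$, and the triples inside $B$ have weight at most $1/8$. So some triple counted by $\kappa$ contains a vertex outside $B$. Together with $v_1$ it forms a tetrahedron of weight at least $h+(2q-h)$.
\end{proof}

\subsection{The links of a tetrahedron}

In this subsection $S$ is any tetrahedron in an $\F$-free $3$-graph $H$, and $U=V(H)\setminus S$ is non-empty. For distinct vertices $a,b$ let
\[
C(ab)=\{i\in S: iab\in H\},\qquad \mu(ab)=|C(ab)| .
\]
The \emph{crossing sets} of four distinct vertices $v,a,b,c$ are
\[
C(va)\cap C(bc),\qquad C(vb)\cap C(ac),\qquad C(vc)\cap C(ab).
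\]
They have no system of distinct representatives $i,j,k$, since otherwise $ijk$, $iva$, $ibc$, $jvb$, $jac$, $kvc$, $kab$ would form a Fano plane. By Hall's theorem:
\begin{itemize}
\item[(H1)] their sizes cannot be at least $1$, $2$ and $3$ in some order;
\item[(H2)] if all are non-empty and two have size at least $2$, then their union has size $2$.
\end{itemize}

\begin{lemma}\label{lem:links}
Fix $o\in S$. For $a\in U$ put $f(a)=\mu(oa)$ and $\mu(aa)=1$. Then for every $K\ge0$ and every probability vector $p$ on $U$,
\[
\sum_{a,b\in U}\mu(ab)p_ap_b+K\sum_{a\in U}f(a)p_a\le\Lambda(K):=\max\left\{3+\frac52K+\frac{K^2}{16},\ \frac52+3K\right\}.
\]
\end{lemma}

\begin{proof}
Since $f\le3$ and $\Lambda(4/3)=\frac52+3\cdot\frac43$, it suffices to treat $K\le4/3$. The left-hand side is $p^{\mathsf T}Mp$, where $M_{ab}=\mu(ab)+\frac K2(f(a)+f(b))$. Choose a maximizing $p$ with the smallest support $I$.

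For distinct $a,b\in I$ we have $\mu(ab)\ge2$. Indeed, otherwise $M_{aa}+M_{bb}-2M_{ab}=2-2\mu(ab)\ge0$. Then $p^{\mathsf T}Mp$ is convex under transfers of weight between $a$ and $b$, and the support can be reduced.

By maximality, $(Mp)_a=p^{\mathsf T}Mp$ for all $a\in I$. Hence every probability vector $z$ on $I$ satisfies
\[
p^{\mathsf T}Mp=z^{\mathsf T}Mp\le\max_{v\in I}(Mz)_v .
\]
So it is enough to find one $z$ with $(Mz)_v\le\Lambda(K)$ for all $v\in I$. Write $f(z)=\sum_af(a)z_a$ and
\[
(Mz)_v=\sigma_v+K\phi_v,\qquad \sigma_v=\sum_{a\in I}\mu(va)z_a,\qquad\phi_v=\frac{f(v)+f(z)}2\le3 .
\]
The desired bound holds at $v$ whenever
\begin{equation}\label{eq:good}
\sigma_v\le3\qquad\text{and}\qquad\sigma_v+\phi_v\le\frac{11}2 ,
\end{equation}
because then $(\sigma_v,\phi_v)$ is dominated by a convex combination of $(3,\frac52)$ and $(\frac52,3)$. In the three cases below, all vertices other than $o$ lie in $I$.

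\medskip
{\bf Case (i)}: There are distinct $a,b,c$ with $\mu(ac)=\mu(bc)=4$ and $\mu(ab)\ge3$.

For $v\notin\{a,b,c\}$, the crossing sets of $v,a,b,c$ are $C(va)$, $C(vb)$ and the non-empty set $C(vc)\cap C(ab)$. So (H2) gives $\mu(va)=\mu(vb)=2$ and $\mu(vc)\le3$. The crossing sets of $o,a,b,c$ lie in the $3$-set $S\setminus\{o\}$, so by (H1) their sizes sum to at most $6$. Thus $f(a)+f(b)+f(c)$ is at most $6$ if $\mu(ab)=4$, and at most $7$ if $\mu(ab)=3$.

If $\mu(ab)=4$, take $z$ uniform on $\{a,b,c\}$. Then $\sigma_v\le3$ and $\phi_v\le\frac52$ for all $v$. If $\mu(ab)=3$, take $(z_a,z_b,z_c)=(0.3,0.3,0.4)$. Then $\sigma_v=2.8$ on $\{a,b,c\}$ and $\sigma_v\le2.4$ elsewhere. Also $f(z)\le0.3\cdot7+0.1\cdot3=2.4$, so $\phi_v\le2.7$. In both situations \eqref{eq:good} holds.

\medskip
{\bf Case (ii)}: Case (i) does not apply, and $\mu(ab)=4$ for some $a,b$ with $f(a)\ge f(b)$.

Now $\mu(va)+\mu(vb)\le6$ for every $v$, and this sum is $5$ for $v\in\{a,b\}$. Call $v$ \emph{tight} if $\mu(va)+\mu(vb)=6$ and $f(v)=3$. For a tight $v$, the crossing sets of $o,v,a,b$ have sizes at least
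\begin{equation}\label{eq:tight}
3,\qquad f(a)+\mu(vb)-4,\qquad f(b)+\mu(va)-4 .
\end{equation}

If $f(a)+f(b)\le4$, take $z_a=z_b=\frac12$. Then $\sigma_v\le3$ and $\phi_v\le\frac52$.

If $f(a)=f(b)=3$, take the same $z$. Then \eqref{eq:good} can fail only at a tight vertex. By \eqref{eq:tight} and (H1) there is none.

It remains to consider $f(a)=3$ and $f(b)=2$. Take $z_a=\frac12+\frac K8$ and $z_b=\frac12-\frac K8$. Then $f(z)=\frac52+\frac K8$, and
\[
(Mz)_v-\left(3+\frac52K+\frac{K^2}{16}\right)=\frac{\mu(va)+\mu(vb)-6}{2}+\frac K8E_v ,
\]
where $E_v=\mu(va)-\mu(vb)+4f(v)-10$. We check that the right-hand side is at most $0$.

Suppose that $\mu(va)+\mu(vb)\le5$. Then $E_v\le3$, since $E_b=1$ and $\mu(vb)\ge2$ for $v\ne b$. This suffices because $K\le4/3$. Suppose next that $\mu(va)+\mu(vb)=6$. If $v$ is not tight, then $E_v\le2+8-10=0$. If $v$ is tight, then \eqref{eq:tight} and (H1) force $(\mu(va),\mu(vb))=(2,4)$, and $E_v=0$.

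\medskip
{\bf Case (iii)}: All pairs in $I$ have $\mu\le3$.

Here $\sigma_v\le3$ for every choice of $z$. Let $A=\{v\in I:f(v)=3\}$. Vertices outside $A$ have $\phi_v\le\frac52$ and satisfy \eqref{eq:good}. So we may assume that $A\neq\emptyset$, and we only need $\sigma_v\le\frac52$ on $A$.

Let $Z\subseteq A$ be a largest set of at most three vertices in which all pairs have $\mu=3$, and take $z$ uniform on $Z$. For $v\in Z$ we have $\sigma_v\le\frac73$. If $v\in A\setminus Z$ and $|Z|\le2$, then $\mu(va)=2$ for some $a\in Z$, so $\sigma_v\le\frac52$.

Finally, let $Z=\{a,b,c\}$ and $v\in A\setminus Z$. The crossing sets of $o,a,b,c$ are $C(bc)\setminus\{o\}$, $C(ac)\setminus\{o\}$ and $C(ab)\setminus\{o\}$. By (H2) they are all the same $2$-set, so $C(ab)=C(ac)=C(bc)$. If $\sigma_v>\frac52$, then without loss of generality $\mu(va)=\mu(vb)=3$. The same argument for $a,b,v$ gives $C(va)=C(vb)=C(ab)$. Now the crossing sets of $v,a,b,c$ have sizes $3$, $3$ and at least $1$, contrary to (H1).
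\end{proof}

\begin{lemma}\label{lem:sum}
For every weighting $w$ of $H$, with $s=w(S)$,
\[
\sum_{i\in S}D(i)+q\le\max\left\{3-s,\ \frac52+s-\frac74s^2\right\}.
\]
\end{lemma}

\begin{proof}
Put $u=1-s$, $q_S=\sum_{i\in S}w_i^2$ and $Q=\sum_{a\ne b\in U}\mu(ab)w_aw_b$, the sum being over ordered pairs. Apply Lemma~\ref{lem:links} with $p_a=w_a/u$ and $K=2s/u$, and multiply by $u^2$. For every $o\in S$ this gives
\[
Q+(q-q_S)+2s\sum_{a\in U}\mu(oa)w_a\le\Gamma:=\max\left\{3u^2+5su+\frac{s^2}4,\ \frac52u^2+6su\right\}.
\]
Average these four inequalities with coefficients $w_o/s$. Every pair inside $S$ has $\mu=2$, so
\[
\sum_{i\in S}D(i)=Q+2\sum_{o\in S}\sum_{a\in U}\mu(oa)w_ow_a+2(s^2-q_S)\le\Gamma+2s^2-q-q_S .
\]
Since $q_S\ge s^2/4$, the lemma follows by substituting $u=1-s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $S$ be given by Lemma~\ref{lem:heavy}, so $s=w(S)\ge2q$. As $q<1/4$, there are vertices outside $S$. We have $\sum_{i\in S}D(i)\ge\rho(4-s)$. To contradict Lemma~\ref{lem:sum}, we show that $\rho(4-s)+q$ exceeds both terms of the maximum there.

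For the first term, \eqref{eq:rho} gives
\[
\rho(4-s)+q-(3-s)=s(1-\rho)-\frac q2-\frac{q^2}2\ge2q\left(\frac14+\frac38q\right)-\frac q2-\frac{q^2}2>0 .
\]
For the second term, minimizing over $s$ gives
\[
\rho(4-s)+q-\left(\frac52+s-\frac74s^2\right)\ge\Delta(q):=q-\frac52+4\rho-\frac{(1+\rho)^2}7 .
\]
The function $4\rho-(1+\rho)^2/7$ is increasing and concave on $[0,1]$, and $\rho$ is concave in $q$. Hence $\Delta$ is concave on $[0,5/32]$. We have $\Delta(0)=1/16$. At $q=5/32$ we have $\rho>0.688$, so
\[
\Delta(5/32)>0.15625-2.5+2.752-0.408>0 .
\]
Thus $\Delta>0$ on the whole interval, which is the required contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For a graph $G$ and a non-negative vector $w$ on its vertices, let $X(w)=2\sum_{ab\in G}w_aw_b$. The next lemma reduces the problem to complete shadows. Its proof moves weight so that $X$, rather than the total weight, is preserved.

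\begin{lemma}\label{lem:symm}
Let $P(w)=\sum c_{abc}w_aw_bw_c$, where the sum is over the triangles of $G$ and the coefficients are real. Suppose that $P(\mathbf 1)>\theta X(\mathbf 1)^{3/2}$ for some $\theta>0$. Then there is a probability vector $w$, supported on a clique of $G$ with at least two vertices, such that
\[
P(w)>\theta(1-q)^{3/2}\qquad\text{and}\qquad\frac{\partial P}{\partial w_v}(w)=\frac{3P(w)}{1-q}\,(1-w_v)
\]
for every $v$ in the support. Here $q=\sum_vw_v^2$.
\end{lemma}

\begin{proof}
Start with $w=\mathbf 1$. Suppose that the support contains non-adjacent vertices $u$ and $v$. Then $P$ and $X$ are affine functions of the pair $(w_u,w_v)$. If $u$ or $v$ has no neighbor in the support, set its weight to zero, which changes neither function. Otherwise the non-negative pairs $(w_u,w_v)$ that keep $X$ fixed form a segment. Move to an endpoint at which $P$ is not smaller. In both cases the support shrinks, so we end with a vector supported on a clique.

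The ratio $P/X^{3/2}$ is invariant under scaling. On the probability simplex of this clique we have $X=1-q$, which vanishes only at the vertices of the simplex. If one coordinate equals $1-\varepsilon$, then $X\ge2\varepsilon(1-\varepsilon)$ and $P=O(\varepsilon^2)$. So the ratio tends to $0$ at these vertices, and it attains a maximum greater than $\theta$ at some other point $w$. There its partial derivatives vanish on the support. Since $\partial X/\partial w_v=2(1-w_v)$, this is the stated equation.
\end{proof}

For a $3$-graph $H$ let $Y(w)=6\sum_{abc\in H}w_aw_bw_c$, so that $\partial Y/\partial w_v=3D(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be $\F$-free and $G=\partial H$. If $|H|>(|\partial H|/2)^{3/2}$, then $Y(\mathbf 1)>\frac34X(\mathbf 1)^{3/2}$. Lemma~\ref{lem:symm} with $P=Y$ gives a weighting of an induced subgraph of $H$ in which $D(v)=\rho(1-w_v)$ for all $v$, where
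\[
\rho=\frac{Y(w)}{1-q}>\frac34\sqrt{1-q}.
\]
This contradicts Theorem~\ref{thm:weighted}. So the inequality holds, and it implies $y\le\frac34x^{3/2}$ on $\Omega(\F)$.

Conversely, for $x\in[0,1]$ take $B_{\lfloor\sqrt x\,n\rfloor}$ and add isolated vertices up to order $n$. This realizes $(x,\frac34x^{3/2})$. For $x>0$, fix one vertex in each class. The $O(n^2)$ edges through these two vertices already cover the whole shadow. Deleting other edges therefore realizes $(x,y)$ for every $0\le y\le\frac34x^{3/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

We first strengthen Theorem~\ref{thm:main} by a term that counts the triangles of the shadow.

\begin{lemma}\label{lem:triangles}
There is $c>0$ such that every $\F$-free $3$-graph $H$ whose shadow has $\tau$ triangles satisfies
\[
6|H|\le\left(\tfrac34-c\right)(2|\partial H|)^{3/2}+6c\tau .
\]
\end{lemma}

\begin{proof}
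Let $c\le1/16$ be a sufficiently small constant, and suppose that $H$ violates the inequality. Let $T(w)=6\sum w_aw_bw_{b'}$, summed over the triangles $abb'$ of $\partial H$. Apply Lemma~\ref{lem:symm} with $P=Y-cT$ and $\theta=\frac34-c$, and restrict $H$ to the support of the resulting vector $w$. Since $\partial T/\partial w_v\ge0$, we get
\[
D(v)\ge\left(\tfrac34-c\right)\sqrt{1-q}\,(1-w_v)\qquad\text{for all }v .
\]
Theorem~\ref{thm:weighted} gives $q^2\le1000c$. As $w_v\le\sqrt q$ and $c$ is small, we have $q\le1/4$ and $D(v)>\frac34-\frac\gamma2$ for all $v$.

Blow up each vertex $v$ to a class of size $\lfloor w_vN\rfloor$, with $N$ large. Any two vertices of $\F$ lie in an edge, so a copy of $\F$ would use at most one vertex from each class. Hence the blow-up is $\F$-free, and by Theorem~\ref{thm:FS} it is bipartite. So $H$ is bipartite, say with classes $A$ and $B$.

Write $w(A)=(1+\xi)/2$, and let $q_A$ and $q_B$ be the contributions of the two classes to $q$. Then
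\begin{align*}
Y(w)&\le3\big(w(A)^2-q_A\big)w(B)+3\big(w(B)^2-q_B\big)w(A)\\
&=\tfrac34\big(1-2q-\xi^2+2\xi(q_A-q_B)\big)\le\tfrac34(1-q)^2 .
\end{align*}
With $R=(1-q)^{3/2}\in[\frac12,1]$, this gives $Y(w)\le\frac34R(1-\frac q2)\le\frac34R-\frac3{16}q$. The support of $w$ is a clique of the original shadow, so $T(w)\ge1-3q\ge R-3q$. Therefore $P(w)\le(\frac34-c)R$, contrary to the choice of $w$.
\end{proof}

By Lemma~\ref{lem:triangles}, the shadow of a nearly extremal $3$-graph has almost the maximum number of triangles. Such graphs are known to be close to cliques, see Keevash~\cite{Keevash}. We include a short argument that gives a linear bound.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We may assume that $\delta$ is smaller than a suitable absolute constant, since otherwise $W=\emptyset$ works for large $C$. In particular, $\nu\ge1/\delta$ is large. Lemma~\ref{lem:triangles} gives $6\tau\ge\nu^3-O(\delta\nu^3)$.

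Let $d_v$ be the degree of $v$ in $\partial H$, so $\sum_vd_v=\nu^2$. The vertex $v$ lies in at most $\frac12\min\{d_v^2,\nu^2\}$ triangles. Hence
\[
\sum_v\min\{d_v,\nu\}\,|d_v-\nu|=\sum_v\big(\nu d_v-\min\{d_v^2,\nu^2\}\big)\le\nu^3-6\tau=O(\delta\nu^3).
\]
For $W_0=\{v:d_v\ge\nu/2\}$ it follows that
\begin{equation}\label{eq:degrees}
\sum_{v\notin W_0}d_v+\sum_{v\in W_0}|d_v-\nu|=O(\delta\nu^2).
\end{equation}
Thus $|W_0|=\nu+O(\delta\nu)$. The number of edges of $H$ not contained in $W_0$ is at most $\sum_{v\notin W_0}d_v^2/2=O(\delta\nu^3)$.

Define the \emph{deficiency} of a set $W$ as $|W|^3/8-|H[W]|$. It is non-negative by Theorem~\ref{thm:main}, and for $W_0$ it is $O(\delta\nu^3)$. Starting from $W=W_0$, repeatedly delete a vertex whose degree in $H[W]$ is at most $(\frac34-\gamma)\binom{|W|}2$. Each step lowers the deficiency by at least $\gamma\binom{|W|}2$, so the process stops after $O(\delta\nu)$ steps. The final $H[W]$ is bipartite by Theorem~\ref{thm:FS}. The deleted vertices meet $O(\delta\nu^3)$ edges of $H[W_0]$ and, by \eqref{eq:degrees}, $O(\delta\nu^2)$ pairs of $\partial H$.
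\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

The lower bound was given in the introduction. We begin with a property of $\Phi$. Formula \eqref{eq:Phi} is also valid for $t=n$. So the increments $\Phi(m+1)-\Phi(m)$ come in blocks, the $n$th block being $\min\{i,\lceil n/2\rceil\}$ for $i=0,\dots,n-1$. In particular $\Phi$ is non-decreasing.

\begin{lemma}\label{lem:window}
If $d\le n'$ and $m-d\ge\binom{n'}2$, then $\Phi(m)-\Phi(m-d)\ge\sum_{i=0}^{d-1}\min\{i,\lceil n'/2\rceil\}$.
\end{lemma}

\begin{proof}
Let $1\le k\le\lceil n'/2\rceil$. From the $n'$th block on, the increments smaller than $k$ are the first $k$ terms of each block. These blocks have length at least $d$, so at most $k$ of any $d$ consecutive increments are smaller than $k$. Hence their sum is at least $\sum_k\max\{d-k,0\}$, which is the stated bound.
\end{proof}

Suppose that Theorem~\ref{thm:exact} fails. By monotonicity there are $\F$-free $3$-graphs $H$ with $|H|>\Phi(m)$, where $m=|\partial H|=\binom n2+t$ and $0\le t<n$, for arbitrarily large $m$. All asymptotic notation refers to such a sequence. Put $G=\partial H$ and $\varepsilon=10^{-3}$.

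\subsection{Reduction to a bipartite $3$-graph}

Since $\Phi(m)=n^3/8+O(n^2)$, Theorem~\ref{thm:stab} applies with $\delta=O(1/n)$. It gives a set $W$ of size $n+O(1)$ that contains all but $O(n)$ pairs of $G$, such that $H[W]$ is bipartite and has $n^3/8-O(n^2)$ edges. Hence its classes $A_0$ and $B_0$ have size $n/2+o(n)$. Call a triple in $W$ \emph{absent} if it meets both classes and is not an edge. There are $O(n^2)$ absent triples. After removing $O(1)$ vertices from $W$, we may assume that each vertex of $W$ lies in at most $\varepsilon n^2$ of them.

Choose a minimal set $V\supseteq W$ with $|H[V]|>\Phi(|G[V]|)$. Replace $H$ and $G$ by $H[V]$ and $G[V]$, and redefine $m=|G|=\binom n2+t$. This changes $n$ by $O(1)$, and $G$ still contains $\partial H$. Let $d_v$ be the degree of $v$ in $G$. By minimality, every $v\in V\setminus W$ satisfies
\begin{equation}\label{eq:minimal}
d_H(v)>\Phi(m)-\Phi(m-d_v).
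\end{equation}

Fix $n'=n-O(1)$ with $|G[W]|\ge\binom{n'}2$. As $d_H(v)\le\binom{d_v}2$, Lemma~\ref{lem:window} and \eqref{eq:minimal} give $d_v>n'/2$ for all $v\in V\setminus W$. Only $O(n)$ pairs of $G$ meet $V\setminus W$, so $|V\setminus W|=O(1)$. In particular $d_v\le n+O(1)$. Now Lemma~\ref{lem:window} with $d=\min\{d_v,n'\}$ yields
\begin{equation}\label{eq:outside}
d_H(v)\ge\binom{d_v}2-\frac12\left(d_v-\frac n2\right)^2-O(n)\qquad\text{for }v\in V\setminus W .
\end{equation}

\begin{lemma}\label{lem:classes}
There is a partition $V=A\cup B$ with $|A|,|B|=n/2+o(n)$ such that the link of every vertex contains all but $2\varepsilon n^2$ pairs of the other class. Moreover, every edge of $H$ meets both classes.
\end{lemma}

\begin{proof}
Let $v\in V\setminus W$. Consider disjoint pairs $a_1a_2,a_3a_4\subseteq A_0$ and $b_1b_2\subseteq B_0$ in the link of $v$. Since $H$ is $\F$-free, one of the triples
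\[
a_1a_3b_1,\qquad a_1a_4b_2,\qquad a_2a_3b_2,\qquad a_2a_4b_1
\]
is absent. Each absent triple arises in $O(n^3)$ ways, so there are only $O(n^5)$ choices of the three pairs. Hence the link of $v$ has $o(n^2)$ pairs in one of the classes, say in $A_0$. We add $v$ to this class.

Let $x$ and $y$ be the numbers of $G$-neighbors of $v$ in $A_0$ and $B_0$, so $x+y=d_v-O(1)$. Let $r$ be the number of pairs of its neighbors in $B_0$ that are not in its link. Then $d_H(v)\le\binom{d_v}2-\binom x2-r+o(n^2)$, and \eqref{eq:outside} gives
\[
x^2+2r\le(d_v-n/2)^2+o(n^2).
\]
On the other hand, $d_v-n/2\ge-O(1)$, and $y\le|B_0|$ implies $x\ge d_v-n/2-o(n)$. Therefore $x=d_v-n/2+o(n)$, $y=n/2+o(n)$ and $r=o(n^2)$. So the link of $v$ contains all but $o(n^2)$ pairs of $B_0$. Vertices of $W$ lie in at most $\varepsilon n^2$ absent triples, so the first statement follows.

Suppose that an edge lies in one class, say $A$. The links of its three vertices have all but $6\varepsilon n^2$ pairs of $B$ in common. By Tur\'an's theorem these common pairs contain a $K_4$. Assigning the three perfect matchings of this $K_4$ to the three vertices gives a Fano plane, a contradiction.
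\end{proof}

\subsection{Counting the missing triples}

Let $N=|V|=n+O(1)$, and let $b\le N/2$ be the size of the smaller class. Call a pair or triple \emph{mixed} if it meets both classes. There are $b(N-b)(N-2)/2\le|B_N|$ mixed triples. The graph $G$ has $\ell=\binom N2-m=O(n)$ non-edges, and no edge of $H$ contains one of them. If $N\le n$, then $|H|\le|B_n|\le\Phi(m)$, a contradiction. Two cases remain.

\medskip
{\bf Case (i)}: $N=n+1$, so $\ell=n-t$.

List the non-edges of $G$ as $e_0,\dots,e_{\ell-1}$, with the mixed ones last. We count the mixed triples that contain $e_j$ and no earlier non-edge. If $e_j$ lies inside a class, there are at least $b$ of them, because a mixed triple contains only one such pair. If $e_j$ is mixed, there are at least $N-2-j$, because two pairs lie in at most one common triple. Hence
\[
|H|\le\Psi(b):=\frac{b(N-b)(N-2)}2-\sum_{j=0}^{\ell-1}\min\{b,\,N-2-j\}.
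\]
For $b+1\le N/2$ we have
\[
\Psi(b+1)-\Psi(b)\ge\frac{(N-2b-1)(N-2)}2-(N-2-b)=\frac{(N-2b-2)(N-3)}2\ge0 .
\]
Since $\lfloor N/2\rfloor=\lceil n/2\rceil$, we conclude that
\[
|H|\le\Psi(\lceil n/2\rceil)=|B_{n+1}|-\sum_{i=t}^{n-1}\min\{i,\lceil n/2\rceil\}=\Phi(m),
\]
a contradiction.

\medskip
{\bf Case (ii)}: $N=n+1+k$ with $k\ge1$, so $\ell=kn+(n-t)+O(1)$.

By Lemma~\ref{lem:classes}, each vertex has at most $9\varepsilon n$ non-neighbors in the other class. Only $O(1)$ vertices have more than $\varepsilon n$ non-neighbors in total. So all but $O(1)$ non-edges can be written as $uv$, where $v$ has at most $\varepsilon n$ non-neighbors. For such a non-edge, the class not containing $u$ has at least $(\frac12-11\varepsilon)n$ common neighbors of $u$ and $v$. Each of them gives a mixed triple whose only non-edge is $uv$. Thus
\[
|H|\le|B_N|-\left(\tfrac12-11\varepsilon\right)n\ell+O(n).
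\]
We have $|B_N|=|B_{n+1}|+\frac38kn^2+O(n)$ and $\Phi(m)\ge|B_{n+1}|-(n-t)\lceil n/2\rceil$. It follows that
\[
|H|-\Phi(m)\le-\left(\tfrac18-11\varepsilon\right)kn^2+11\varepsilon n^2+O(n)<0 .
\]
This contradiction proves Theorem~\ref{thm:exact}.\qed

\begin{thebibliography}{99}
\bibitem{BLL} J.~Balogh, B.~Lidick\'y and H.~Luo. Local maximum of inducibility profiles. arXiv:2605.15021, 2026.
\bibitem{BR} L.~Bellmann and C.~Reiher. Tur\'an's theorem for the Fano plane. \emph{Combinatorica}, 39:961--982, 2019.
\bibitem{Bol} B.~Bollob\'as. On complete subgraphs of different orders. \emph{Math. Proc. Cambridge Philos. Soc.}, 79:19--24, 1976.
\bibitem{dCF} D.~de Caen and Z.~F\"uredi. The maximum size of 3-uniform hypergraphs not containing a Fano plane. \emph{J. Combin. Theory Ser. B}, 78:274--276, 2000.
\bibitem{FK} Z.~F\"uredi and A.~K\"undgen. Tur\'an problems for integer-weighted graphs. \emph{J. Graph Theory}, 40:195--225, 2002.
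\bibitem{FS} Z.~F\"uredi and M.~Simonovits. Triple systems not containing a Fano configuration. \emph{Combin. Probab. Comput.}, 14:467--484, 2005.
\bibitem{Goodman} A.~W. Goodman. On sets of acquaintances and strangers at any party. \emph{Amer. Math. Monthly}, 66:778--783, 1959.
\bibitem{Katona} G.~O.~H. Katona. A theorem of finite sets. In \emph{Theory of Graphs}, pages 187--207. Academic Press, 1968.
\bibitem{Keevash} P.~Keevash. Shadows and intersections: stability and new proofs. \emph{Adv. Math.}, 218:1685--1703, 2008.
\bibitem{KS} P.~Keevash and B.~Sudakov. The Tur\'an number of the Fano plane. \emph{Combinatorica}, 25:561--574, 2005.
\bibitem{Kruskal} J.~B. Kruskal. The number of simplices in a complex. In \emph{Mathematical Optimization Techniques}, pages 251--278. University of California Press, 1963.
\bibitem{Liu} X.~Liu. Cancellative hypergraphs and Steiner triple systems. arXiv:1912.11917, 2019.
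\bibitem{LM} X.~Liu and D.~Mubayi. The feasible region of hypergraphs. \emph{J. Combin. Theory Ser. B}, 148:23--59, 2021. arXiv:1911.02090.
\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.}, 17:533--540, 1965.
\bibitem{ST} R.~H. Schelp and A.~Thomason. A remark on the number of complete and empty subgraphs. \emph{Combin. Probab. Comput.}, 7:217--219, 1998.
\bibitem{SS} V.~T. S\'os and E.~G. Straus. Extremals of functions on graphs with applications to graphs and hypergraphs. \emph{J. Combin. Theory Ser. B}, 32:246--257, 1982.
\bibitem{Zykov} A.~A. Zykov. On some properties of linear complexes. \emph{Mat. Sbornik}, 24:163--188, 1949.
\end{thebibliography}

\end{document}
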